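\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{rema}[prop]{Remark}

\def\R{\mathbb R}
\def\p{\partial}
\def\e{\epsilon}
\def\cC{\mathcal C}
\def\cP{\mathcal P}
\def\cW{\mathcal W}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Ricci flow and the formation of horizons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53E20; Secondary 53A10, 83C57}

\begin{abstract}
For every $n\ge3$ we construct scalar flat, asymptotically flat metrics on $\R^n$ with no compact minimal hypersurface whose Ricci flow creates a stable minimal sphere and becomes singular in finite time. Thus the long time existence theorem of Oliynyk and Woolgar fails without rotational symmetry, and a conjecture of Samuel and Roy Chowdhury is false. In dimension three we also give a sufficient condition for long time existence in terms of the Hawking mass of minimizing hulls. The examples come from comparing the lifetime of a warped cylinder with that of the round one.
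\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Ricci flow of asymptotically flat manifolds with nonnegative scalar curvature. Such a manifold is a time symmetric initial data set, and by a \emph{horizon} we mean a compact minimal hypersurface without boundary. We ask whether a flow that starts without horizons stays free of them, and whether it exists for all time.

In 2007, Oliynyk and Woolgar \cite{OW} answered both questions for rotationally symmetric, asymptotically flat metrics on $\R^n$, $n\ge3$. If there is no minimal hypersphere initially, then none appears, and the flow exists for all time and converges to Euclidean space. Di Giovanni \cite{D} studied more general rotationally symmetric metrics, and gave asymptotically flat examples which contain minimal hyperspheres and develop a neckpinch. For earlier neckpinches see \cite{S1,AK}.

In 2008, Samuel and Roy Chowdhury \cite{SR} considered the three dimensional problem without symmetry. They studied the \emph{compactness}
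\begin{equation}\label{compactness}
\cC(\Sigma)=16\pi-\int_\Sigma H^2
\end{equation}
of a sphere $\Sigma$ with mean curvature $H$. It is a scale invariant form of the Hawking mass, and it equals $16\pi$ exactly when $\Sigma$ is minimal. They conjectured a maximum principle, which we state as follows: {\it along an asymptotically flat Ricci flow, the maximum of the compactness does not increase.} As they observed, the conjecture would lead to the conclusion that every initial metric without minimal surfaces flows to flat space.

Without symmetry, long time existence is known under smallness assumptions, such as $C^0$ closeness to the Euclidean metric \cite{SSS} or integral curvature pinching \cite{C}. Li \cite{Li} proved that an asymptotically flat flow with nonnegative scalar curvature converges to Euclidean space provided it exists for all time. These results do not decide what happens when one assumes only that there is no horizon.

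We will show that both questions have a negative answer in every dimension $n\ge3$, even for vacuum data. Our main result, Theorem \ref{main}, gives a scalar flat, asymptotically flat metric on $\R^n$ in which every coordinate sphere has positive mean curvature, but whose Ricci flow creates a stable minimal sphere and becomes singular in finite time. For $n=3$ this disproves the conjecture (Corollary \ref{conjecture}).

We also give examples with nonnegative scalar curvature of the form $u^2dr^2+r^2\sigma$, where $\sigma$ is the round metric. Their coordinate spheres are round and strictly convex. They differ from the metrics of \cite{OW} only in that $u$ depends on the angular variables, and this dependence can be made arbitrarily small.

The mechanism is the following. A cylinder with round cross sections and a slightly nonconstant lapse lives longer than the round cylinder of the same radius. We build a long neck whose radius increases very slowly, and warp it in two distant places. The part between them shrinks faster. It first produces a horizon and then forces a singularity.

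The convergence predicted in \cite{SR} does hold below an explicit threshold. In dimension three, it is enough that $16\pi-\int H^2$ stay below a constant less than $16\pi(1-2/e)$ on the boundaries of minimizing hulls (Theorem \ref{positive}). This complementary result is obtained by combining known arguments.

The paper is arranged as follows. In Section 2 we construct the initial data. In Section 3 we estimate the lifetime of a warped cylinder. In Section 4 we prove the main theorem, and in Section 5 we prove the sufficient condition for long time existence.

Our main tools are Bartnik's parabolic equation for prescribed scalar curvature \cite{B}, Perelman's pseudolocality theorem \cite{P,Lu}, and the maximum principle for the heat equation along the flow.

\section{Initial data without horizons}

In this section we construct metrics with a long neck, and then approximate them by scalar flat metrics without creating horizons.

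Throughout, $n\ge3$, $(S,\sigma)$ is the unit sphere in $\R^n$, $r=|x|$, and $Y$ is the restriction of $x_n$ to $S$. The scalar curvature is denoted by $R$. Fix a smooth function $\zeta:\R\to[0,1]$, supported in $(-3,3)$, with $\zeta=0$ near $0$ and $\zeta=1$ near $\pm2$.

\begin{prop}\label{data}
There are $\e_0,L_0>0$ and smooth metrics $g_{\e,L}$ on $\R^n$, for $0\le\e\le\e_0$ and $L\ge L_0$, with the following properties.
\begin{enumerate}
\item[(i)] $g_{\e,L}$ has the form $u^2dr^2+r^2\sigma$ and has $R\ge0$. It is Euclidean near the origin and Schwarzschild outside a compact set.
\item[(ii)] The curvature and each of its covariant derivatives are bounded independently of $\e$ and $L$.
\item[(iii)] $g_{0,L}$ is rotationally symmetric, and $\|g_{\e,L}-g_{0,L}\|_{C^k(g_{0,L})}\le C_k\e$ for every $k$, with $C_k$ independent of $L$.
\item[(iv)] An annulus about the origin can be identified with $[-4L,4L]\times S$ so that on it
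$$
g_{\e,L}=e^{2\e\zeta(z/L)Y}dz^2+\left(1+\frac z{L^2}\right)^2\sigma .
$$
\end{enumerate}
\end{prop}

We call a complete, connected, orientable manifold without boundary \emph{asymptotically flat} (AF) if its scalar curvature is integrable and it has one end, with coordinates in which
$$
\p^k(g_{ij}-\delta_{ij})=O(r^{-\alpha-k})\quad\text{for all }k\ge0
$$
for some $\alpha>(n-2)/2$. The metrics of the proposition are AF.

\begin{proof}[Proof of Proposition \ref{data}]
Let $\xi$ be a smooth nonincreasing function with $\xi=1$ on $(-\infty,-\frac12]$ and $\xi=0$ on $[0,\infty)$. For $L\ge20$, put $\rho(z)=1+z/L^2$ on $[-4L,4L]$, and extend $\rho$ smoothly by solving
\begin{align*}
\rho'&=L^{-2}+(1-L^{-2})\,\xi(z+4L), && z\le-4L,\\
2\rho\rho''&=(n-2)\,\xi(4L-z)\,(1-\rho'^2), && z\ge4L.
\end{align*}
On the left, $\rho$ is concave and $\rho(-4L-\frac12)\ge\frac14$. For $z\le -4L-\frac12$ it has slope one, so it vanishes at a point $z_0$. On the right, $\rho'$ is nondecreasing and stays below the equilibrium value $1$. Hence $\rho$ is a diffeomorphism from $[z_0,\infty)$ to $[0,\infty)$, and $0<\rho'\le1$. Define
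$$
g_{\e,L}=e^{2\e\zeta(z/L)Y}dz^2+\rho(z)^2\sigma,\qquad r=\rho(z).
$$
This has the form in (i), and it is Euclidean for $z\le-4L-\frac12$. Where $\zeta(z/L)$ vanishes identically, its scalar curvature is
$$
(n-1)\rho^{-2}\left[(n-2)(1-\rho'^2)-2\rho\rho''\right]\ge0 .
$$
This is zero for $z\ge4L+\frac12$, so the metric is Schwarzschild there. On $|z|\le3L$ the metric is $C^2$ close to $dz^2+\sigma$ when $\e$ is small and $L$ is large, so $R>0$ there. Finally, outside the Euclidean region we have $\rho\ge\frac14$, and each derivative of $\rho$ of positive order is bounded independently of $L$. This gives (ii) and (iii).
\end{proof}

For $a\in\R$, let
\begin{equation}\label{cylinder}
G_a=e^{2aY}dz^2+\sigma\qquad\text{on }\R\times S.
\end{equation}
If $L\to\infty$ and $z_L/L\to\beta\in[-3,3]$, then (iv) shows that $g_{\e,L}$, translated so that $z_L$ becomes $0$, converges locally smoothly to $G_{\e\zeta(\beta)}$.

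We will work with metrics
\begin{equation}\label{form}
g=u^2dr^2+r^2\gamma(r),
\end{equation}
where each $\gamma(r)$ is a metric on $S$ with the same volume form as $\sigma$. The coordinate spheres have mean curvature $(n-1)/(ru)>0$. By the maximum principle at a point where $r$ is largest, \emph{a smooth metric of the form \eqref{form} on $\R^n$ has no horizon.}

The Gauss equation and the variation formula for the mean curvature give
\begin{equation}\label{scalar}
r^2u^3R_g=\cP_{\gamma,c_\gamma}(u),\qquad c_\gamma=\frac{r^2}4|\p_r\gamma|^2_\gamma,
\end{equation}
where
$$
\cP_{\gamma,c}(v)=2(n-1)r\,\p_rv-2v^2\Delta_\gamma v-(n-1)(n-2)v+R_\gamma v^3-cv .
$$
This is the parabolic equation used in \cite{B,ST1,SW}. We now replace scalar curvature by rapid oscillations of $\gamma$. Lowering scalar curvature by a $C^0$ small change of the metric goes back to Lohkamp \cite{Lo}, and Wan \cite{W} obtained scalar flat approximations in general. What we need in addition is to keep the form \eqref{form}.

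\begin{prop}\label{vacuum}
Let $g=u^2dr^2+r^2\sigma$ be a smooth metric on $\R^n$ with $R_g\ge0$ which is Euclidean near the origin and Schwarzschild outside a compact set. Then there are scalar flat metrics $g_j$ of the form \eqref{form}, Euclidean near the origin and AF in the standard coordinates, such that $\|g_j-g\|_{C^0(g)}\to0$.
\end{prop}

\begin{proof}
Choose $0<r_0<r_1$ so that $g$ is Euclidean in a neighborhood of $\{r\le r_0\}$ and Schwarzschild in a neighborhood of $\{r\ge r_1\}$. Let $A=\{r_0\le r\le r_1\}$ and $c=r^2u^2R_g\ge0$. By \eqref{scalar}, $\cP_{\sigma,c}(u)=0$.

Since $\dim S\ge2$, a partition of unity gives smooth, trace free, symmetric endomorphism fields $e_1,\dots,e_J$ on $S$ with $\sum|e_i|^2=1$. Let $\kappa>0$ be small, and choose a smooth function $q$ supported in the interior of $A$ with $|q^2-c|\le\kappa$. For large $\lambda$, define
$$
B=\frac{\sqrt8\,q}{\lambda r}\sum_{i=1}^J\frac{\sin(i\lambda r)}i\,e_i,\qquad
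\gamma=\sigma\big(\exp(B)\,\cdot\,,\,\cdot\,\big).
$$
Then $\gamma$ has the volume form of $\sigma$, and
\begin{align*}
c_\gamma&=2q^2\Big|\sum_i\cos(i\lambda r)e_i\Big|^2+O(\lambda^{-1})\\
&=q^2+\sum_{l=1}^{2J}a_l\cos(l\lambda r)+O(\lambda^{-1}).
\end{align*}
Here the $a_l$ are smooth, independent of $\lambda$, and supported in the interior of $A$. The terms $O(\lambda^{-1})$ may depend on $q$. Put
$$
w=u\left(1+\frac1{2(n-1)r}\sum_{l=1}^{2J}\frac{a_l\sin(l\lambda r)}{l\lambda}\right).
$$
Both $w-u$ and $\gamma-\sigma$ are $O(\lambda^{-1})$, together with their first two derivatives along $S$. The oscillating part of $2(n-1)r\p_rw$ cancels that of $c_\gamma w$. Writing $\cP=\cP_{\gamma,c_\gamma}$, we obtain
$$
\cP(w)=(c-q^2)u+O(\lambda^{-1}).
$$
Fix $\lambda$ large, depending on $q$. Then on $A$ we have $|w-u|\le\kappa$ and $|\cP(w)|\le C\kappa$, and the functions $\Delta_\gamma w$, $R_\gamma$, $c_\gamma$ are bounded by $C$. From now on $C$ does not depend on $\kappa$.

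If $y=y(r)$ and $|y|\le1$, it follows that
$$
|\cP(w+y)-\cP(w)-2(n-1)ry'|\le C|y| .
$$
Hence there is $K$, independent of $\kappa$, such that for small $\kappa$ the functions $w\pm\kappa e^{K(r-r_0)}$ are a positive strict supersolution and a positive strict subsolution of $\cP=0$ on $A$. The solution $v$ of $\cP(v)=0$ with $v=1$ at $r=r_0$ stays between them as long as it exists. The equation is therefore uniformly parabolic, and the Krylov--Safonov and Schauder estimates show that $v$ exists on all of $A$. Moreover, $|v-u|\le C\kappa$ on $A$.

For $r\ge r_1$ we have $\gamma=\sigma$ and $c_\gamma=0$. The functions $(1-2\mu r^{2-n})^{-1/2}$ solve the equation there, and $u$ is one of them, say with $\mu=\mu_0$. Those with $\mu=\mu_0\pm C\kappa$ serve as barriers. So $v$ exists for all $r\ge r_1$, with $|v-u|\le C\kappa$ and $v-1=O(r^{2-n})$. Interior estimates in the variable $\log r$ give $\p^k(v-1)=O(r^{2-n-k})$ for all $k$, as in \cite{B,ST1}.

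By uniqueness $v=1$ near $r=r_0$, so it extends smoothly by $1$ to $r\le r_0$. The metric $v^2dr^2+r^2\gamma$ is AF, and it is scalar flat by \eqref{scalar}. Letting $\kappa\to0$ and $\lambda\to\infty$ gives the required sequence.
\end{proof}

In dimension three, the compactness of these data is bounded away from $16\pi$.

\begin{lemm}\label{gap}
Let $g$ be a metric of the form \eqref{form} on $\R^3$ which is Euclidean near the origin and AF in the standard coordinates. There is $c>0$ such that $\int_\Sigma H^2\ge c$ for every closed $C^{1,1}$ surface $\Sigma$.
\end{lemm}

\begin{proof}
We have $\nabla^2r^2\ge g$ outside a compact annulus $A$. Let $\chi(r)$ be positive, nondecreasing, constant near $0$ and near $\infty$, and such that $\chi'\ge K\chi$ on $A$. For $X=\chi\nabla r^2$ and a tangent plane $P$,
$$
\operatorname{div}_PX=\chi\tr_P\nabla^2r^2+2r\chi'|\nabla^Pr|^2 .
$$
On $A$ the first term is positive whenever $\nabla^Pr=0$, because the coordinate spheres have positive mean curvature. Taking $K$ large, we get $\operatorname{div}_PX\ge C^{-1}$ for all $P$, and $|X|\le Cr$.

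Let $r_\Sigma=\max_\Sigma r$, attained at $x$. The first variation formula gives $|\Sigma|\le Cr_\Sigma\int_\Sigma|H|$, and hence
$$
|\Sigma|\le Cr_\Sigma^2\int_\Sigma H^2 .
$$
The ball about $x$ of radius $r_\Sigma/C$, rescaled to unit size, has uniformly bounded geometry. The monotonicity formula \cite[\S1]{SL} in this ball gives $1\le C\big(r_\Sigma^{-2}|\Sigma|+\int_\Sigma H^2\big)$. The two inequalities prove the lemma.
\end{proof}

\section{The lifetime of a warped cylinder}

In this section we study the flow $G_a(t)$ of the metric \eqref{cylinder}. By \emph{the Ricci flow} of a complete metric of bounded curvature, we always mean the maximal solution of $\p_tg=-2\Ric$ whose curvature is bounded on compact time intervals. It exists and is unique \cite{Sh,CZ}, it preserves $R\ge0$, and its curvature is unbounded if its lifetime is finite.

For the round cylinder,
$$
G_0(t)=dz^2+\left(1-\frac t{T_0}\right)\sigma,\qquad T_0=\frac1{2(n-2)}.
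$$
In general $G_a(t)=e^{2\phi}dz^2+h$, where $\phi(t)$ and $h(t)$ are defined on $S$ and satisfy
\begin{equation}\label{warped}
\p_th=-2\Ric_h+2\nabla^2\phi+2\,d\phi\otimes d\phi,\qquad
\p_t\phi=\Delta_h\phi+|\nabla\phi|^2 .
\end{equation}
Up to diffeomorphisms this is List's system \cite{Lis}. The slices $\{z\}\times S$ are totally geodesic, and their area $A_a(t)$ satisfies
\begin{equation}\label{area}
A_a(0)=A_0(0),\qquad A_a'(0)=A_0'(0)+a^2\int_S|\nabla Y|^2 .
\end{equation}

\begin{prop}\label{lifetime}
For every sufficiently small $\e>0$, the lifetime of $G_\e(t)$ is greater than $T_0$.
\end{prop}

For $n=3$ this also follows from the Gauss--Bonnet formula and the results of Lott and Sesum \cite{LS}. The proof below applies in all dimensions.

\begin{proof}
Let $W^c=h^{ab}\big(\Gamma^c_{ab}(h)-\Gamma^c_{ab}(\sigma)\big)$ be the DeTurck vector field, and let $E(h)=-2\Ric_h+\mathcal L_Wh$. Consider the strictly parabolic system
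\begin{equation}\label{deturck}
\p_th=E(h)+2\,d\phi\otimes d\phi,\qquad \p_t\phi=h^{ab}\nabla^\sigma_a\nabla^\sigma_b\phi,
\end{equation}
with initial data $(\sigma,\e Y)$. Pulling a solution back by the flow of $\nabla^h\phi-W$ gives a solution of \eqref{warped}. So it suffices to study \eqref{deturck}. For the rest of the proof, derivatives and norms are taken with respect to $\sigma$.

We have $E(ch)=E(h)$ for constants $c>0$, and $E(\sigma)=-\sigma/T_0$. The linearization of $E$ at $\sigma$ is the Lichnerowicz Laplacian $-D$, where
$$
Dp=-\Delta p+2(n-1)\mathring p
$$
and $\mathring p$ is the trace free part of $p$. The operator $D$ preserves the splitting into pure trace and trace free tensors. Its kernel is $\R\sigma$, and $D\ge n-1$ on the $L^2$ orthogonal complement of $\sigma$.

Set $t=T_0(1-e^{-\tau})$, and write
$$
h=e^{-\tau}\big((1+y)\sigma+p\big),\qquad y(\tau)\in\R,\quad \int_S\tr p=0 .
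$$
By the scale invariance of $E$,
$$
E(h)=-\frac\sigma{T_0}-\frac{Dp}{1+y}+Q .
$$
For small $y$ and $p$, the remainder $Q$ is a sum of terms $p*\nabla^2p$, $\nabla p*\nabla p$ and $p*p$ whose coefficients depend smoothly on $y$ and $p$. The system becomes
\begin{equation}\label{rescaled}
\begin{split}
y'\sigma+\p_\tau p&=y\sigma+p+T_0\left(-\frac{Dp}{1+y}+Q+2\,d\phi\otimes d\phi\right),\\
\p_\tau\phi&=T_0\big((1+y)\sigma+p\big)^{ab}\nabla_a\nabla_b\phi .
\end{split}
\end{equation}

Put $\|p\|_j=\|D^{j/2}p\|_{L^2}$ and $\|\phi\|_j=\|(-\Delta)^{j/2}\phi\|_{L^2}$. For $j\ge1$ these are equivalent to the $H^j$ norms of $p$ and of $\phi$ minus its mean. Fix $\ell=n+2$ and a small $b>0$ depending only on $n$. Let $[0,\tau_*)$ be the largest interval contained in $[0,3\log(1/\e))$ on which the solution exists and satisfies $|y|<b$ and $\|p\|_\ell<b$. The constants below depend only on $n$.

On this interval, $\|Q\|_{H^{\ell-1}}\le C\|p\|_\ell\|p\|_{\ell+1}$, since $H^{\ell-1}$ is an algebra. The second equation in \eqref{rescaled} gives
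$$
\frac12\frac d{d\tau}\|\phi\|_\ell^2\le-(T_0-Cb)\|\phi\|_{\ell+1}^2\le0,
$$
so $\|\phi\|_\ell\le C\e$. The first equation gives
$$
\frac12\frac d{d\tau}\|p\|_\ell^2\le\|p\|_\ell^2-(T_0-Cb)\|p\|_{\ell+1}^2+C\e^2\|p\|_{\ell+1}.
$$
Now $\|p\|_{\ell+1}^2\ge(n-1)\|p\|_\ell^2$ and $(n-1)T_0>\frac12$. For $b$ small, the right side is therefore at most $\frac12\|p\|_\ell^2+C\e^4$. As $p(0)=0$, we conclude that
\begin{equation}\label{p}
\|p\|_\ell^2\le C\e^4e^\tau\le C\e .
\end{equation}

Next take the trace of the first equation in \eqref{rescaled} and average over $S$. This gives
$$
y'=y+F+O(\|p\|_\ell^2),\qquad F=\frac{2T_0}{(n-1)|S|}\int_S|d\phi|^2 .
$$
By \eqref{p},
\begin{equation}\label{y}
e^{-\tau}y(\tau)=\int_0^\tau e^{-\tau'}F(\tau')\,d\tau'+O\big(\e^4\log(1/\e)\big).
\end{equation}
We have $0\le F\le C\e^2$, so $|y|\le C\e^2e^\tau$. Since the solution continues as long as it remains small in $H^\ell$, this bound and \eqref{p} show that $\tau_*>1$ for small $\e$. Also $\|\p_\tau\phi\|_1\le C\e$ and $\phi(0)=\e Y$. Hence $F\ge\e^2/C$ on an interval $[0,\tau_0]$, with $\tau_0\in(0,1)$ independent of $\e$. It follows from \eqref{y} that
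$$
y(\tau)\ge C^{-1}\e^2e^\tau\qquad\text{for }\tau_0\le\tau<\tau_* .
$$
For small $\e$ this forces $\tau_*<3\log(1/\e)$. In view of \eqref{p}, the only remaining possibility is $y(\tau_*)=b$.

At time $\tau_*$, after subtracting a constant from $\phi$, the pair $(e^{\tau_*}h,\phi)$ is within $C\e^{1/2}$ of $((1+b)\sigma,0)$ in $H^\ell$. The solution of \eqref{deturck} with the latter data has lifetime $(1+b)T_0$. By continuous dependence on the data, the solution starting from $(e^{\tau_*}h,\phi)$ lives at least for time $(1+b/2)T_0$ when $\e$ is small. The system \eqref{deturck} is invariant when $h$ and $t$ are multiplied by the same constant. So the lifetime of $G_\e(t)$ is at least
$$
T_0(1-e^{-\tau_*})+e^{-\tau_*}\left(1+\frac b2\right)T_0>T_0 .\qedhere
$$
\end{proof}

\section{Formation of horizons and singularities}

We now show that the data of Section 2 lose the property of having no horizon, and that their flows do not exist for all time.

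\begin{theo}\label{main}
Let $n\ge3$. There is a scalar flat AF metric $g$ on $\R^n$, of the form \eqref{form} and Euclidean near the origin, whose Ricci flow $g(t)$, $0\le t<T$, has the following properties.
\begin{enumerate}
\item[(a)] $g(0)$ has no horizon.
\item[(b)] For some $t_1\in(0,T)$, the metric $g(t_1)$ contains a stable embedded minimal sphere.
\item[(c)] $T<\infty$.
\end{enumerate}
Properties {\rm(a)--(c)} also hold for $g_{\e,L}$, if $\e>0$ is sufficiently small and $L$ is sufficiently large depending on $\e$.
\end{theo}

The proof uses four lemmas. The first three are standard consequences of known results, and we include the arguments for completeness.

\begin{lemm}\label{local}
Let $(M_j,g_j(t))$ and $(N,G(t))$, $t\in[t',t'']$, be complete Ricci flows, each with bounded curvature. Suppose the injectivity radius of $G(t)$ has a positive lower bound. Let $\iota_j$ be embeddings into $M_j$ of open sets exhausting $N$, such that $\iota_j^*g_j(t')\to G(t')$ locally smoothly. Then $\iota_j^*g_j(t)\to G(t)$ locally smoothly on $N\times[t',t'']$.
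\end{lemm}

\begin{proof}
We use pseudolocality in the following form \cite[\S10.3]{P}, \cite{Lu}. Given $n$ and $v>0$, there is $\kappa>0$ with this property. If a complete flow with bounded curvature has $|\Rm|\le\rho^{-2}$ on $B(x,\rho)$ and $|B(x,\rho)|\ge v\rho^n$ at time $s$, then $|\Rm|(x,t)\le(\kappa\rho)^{-2}$ for all times $t\in[s,s+(\kappa\rho)^2]$ at which it is defined.

Choose $\rho$ and $v$ so that these hypotheses hold, with room to spare, at all points and times of $G$. Suppose convergence holds at time $s$. On any compact subset of $N$, and for large $j$, the curvature of $\iota_j^*g_j$ is then at most $(\kappa\rho)^{-2}$ for a further time $(\kappa\rho)^2$. By Shi's local estimates, a subsequence converges locally smoothly on this time interval. The limit is a complete flow with bounded curvature starting from $G(s)$, so it equals $G$ by \cite{CZ}. Hence the whole sequence converges. Finitely many such steps cover $[t',t'']$.
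\end{proof}

\begin{lemm}\label{c0}
Let $g$ be a complete metric whose curvature and all its covariant derivatives are bounded. There is $t_0>0$, depending only on $n$ and these bounds, with the following property. Suppose that each $g_j-g$ has bounded derivatives of all orders, and that $\|g_j-g\|_{C^0(g)}\to0$. Then for large $j$, the flows of $g$ and $g_j$ exist on $[0,t_0]$. For each $t_1\in(0,t_0]$ there are diffeomorphisms $\psi_j$ such that $\psi_j^*g_j(t_1)-g(t_1)\to0$ in $C^k(g(t_1))$ for every $k$.
\end{lemm}

\begin{proof}
Let $\tilde g$ and $\tilde g_j$ be the Ricci--DeTurck flows of $g$ and $g_j$ with background $g$, and let $\nabla$ be the connection of $g$. By Simon \cite{S2}, for large $j$ they exist on a common interval $[0,t_0]$, remain uniformly equivalent to $g$, and satisfy $|\nabla^k\tilde g_j|\le C_kt^{-k/2}$ with $C_k$ independent of $j$. Each of them has bounded derivatives up to $t=0$, since its initial metric does.

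The difference $d=\tilde g_j-\tilde g$ satisfies
$$
\big|\p_td-\tilde g_j^{ab}\nabla_a\nabla_bd\big|\le C\big(|d|+|\nabla d|+|\nabla d|^2\big),
$$
with $C$ independent of $j$. As long as $|d|$ is below a fixed small constant, the gradient terms can be absorbed, and
$$
\p_t|d|^2\le\tilde g_j^{ab}\nabla_a\nabla_b|d|^2+C|d|^2 .
$$
The maximum principle and a continuity argument give $\sup|d|\to0$ on $[0,t_0]$ as $j\to\infty$. By interpolation, $d(t_1)\to0$ in every $C^k$. Pulling back by the DeTurck diffeomorphisms proves the lemma.
\end{proof}

\begin{lemm}\label{cmc}
There is $\eta=\eta(n)>0$ with the following property. Suppose a smooth metric on $[z_--1,z_++1]\times S$ is within $\eta$ of $dz^2+\sigma$ in $C^4$. For each $z\in[z_-,z_+]$ there is a unique small function $v_z$ on $S$ with mean zero such that the graph $\Sigma_z$ of $z+v_z$ has constant mean curvature. It depends continuously on the metric on $[z-1,z+1]\times S$. If $|\Sigma_z|$ has a local minimum at an interior point $z$, then $\Sigma_z$ is a stable minimal sphere.
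\end{lemm}

\begin{proof}
At the product metric, the linearized problem is $(v,H)\mapsto-\Delta_\sigma v-H$. This is an isomorphism from $\{v\in C^{2,1/2}:\int v=0\}\times\R$ to $C^{0,1/2}$. The implicit function theorem gives the graphs, and shows that their normal speed $\psi$ with respect to $z$ is close to $1$; compare \cite{H}.

Let $H(z)$ be the mean curvature of $\Sigma_z$. Then $\frac d{dz}|\Sigma_z|=H(z)\int_{\Sigma_z}\psi$. At an interior local minimum we therefore have $H=0$ and $H'\ge0$. Since
$$
-\big(\Delta+|A|^2+\Ric(\nu,\nu)\big)\psi=H'\ge0
$$
and $\psi>0$, the sphere is stable.
\end{proof}

The last lemma detects the singularity. It is a maximum principle version of two facts about conjugate heat kernels: their concentration \cite{HN,Ba}, and the upper bound for the average of $R$ against them \cite{Ba}.

\begin{lemm}\label{neck}
Let $g(t)$, $t\in[s,s']$, be a complete Ricci flow with bounded curvature and $R\ge0$, where $0<s'-s\le1$. Let $f$ be a bounded solution of $\p_tf=\Delta f$, with $f(\cdot,s)$ smooth and constant outside a compact set. Suppose that at time $s$,
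$$
|\nabla f|\le1\ \text{ everywhere},\qquad R\ge\Lambda>0\ \text{ on }\{|f|\le2\}.
$$
If $f(\cdot,s')$ has a zero, then $\Lambda(s'-s)<n$.
\end{lemm}

\begin{proof}
Since $(\p_t-\Delta)|\nabla f|^2=-2|\nabla^2f|^2$, the bound $|\nabla f|\le1$ is preserved. Hence
$$
w=1-\frac{f^2+2(t-s)}4
$$
satisfies $(\p_t-\Delta)w=\frac12(|\nabla f|^2-1)\le0$. Next let
$$
v=\frac R{1+\frac2n(t-s)R}.
$$
This is a concave increasing function of $R\ge0$, and it is constant along solutions of $\dot R=\frac2nR^2$. Because $(\p_t-\Delta)R\ge\frac2nR^2$, it follows that $(\p_t-\Delta)v\ge0$.

At time $s$ we have $v=R\ge\Lambda w$. Both functions are bounded, so $v\ge\Lambda w$ at all later times. At a zero of $f(\cdot,s')$ we have $w\ge\frac12$, and therefore
$$
\frac\Lambda2\le v<\frac n{2(s'-s)} .\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\e\in(0,\e_0]$ so small that Proposition \ref{lifetime} applies, and that $G_a$ is within $\eta/4$ of $G_0$ in $C^4$ for all $a\in[0,\e]$. Here $\eta$ is the constant of Lemma \ref{cmc}. Write $g_L=g_{\e,L}$. By Proposition \ref{data}(ii), the time $t_0$ in Lemma \ref{c0} can be chosen independently of $L$. Using \eqref{area}, choose $0<t_1<\min\{t_0,T_0\}$ so small that
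\begin{equation}\label{choice}
\|G_a(t_1)-G_0\|_{C^4}\le\frac\eta2\quad(0\le a\le\e),\qquad A_\e(t_1)>A_0(t_1).
\end{equation}

We treat the two families of examples together. For the second family, let $\hat g_L=g_L$. For the first, let $\hat g_L$ be a scalar flat approximation of $g_L$ given by Proposition \ref{vacuum}. By Lemma \ref{c0} it can be chosen so that, after pulling its flow back by one diffeomorphism,
\begin{equation}\label{close}
\|\hat g_L(t_1)-g_L(t_1)\|_{C^k(g_L(t_1))}\le L^{-1}\qquad\text{for all }k\le L .
\end{equation}
In both cases (a) holds, because the initial metric has the form \eqref{form}, and the flow has $R\ge0$. We will prove (b) and (c) for $\hat g_L$ when $L$ is large.

Lemma \ref{local} on $[0,t_1]$, together with \eqref{close}, gives the following fact.
\begin{enumerate}
\item[$(*)$] If $L\to\infty$ and $z_L/L\to\beta\in[-3,3]$, then $\hat g_L(t_1)$, translated so that $z_L$ becomes $0$, converges locally smoothly to $G_{\e\zeta(\beta)}(t_1)$.
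\end{enumerate}

\emph{Proof of {\rm(b)}.} By $(*)$ and \eqref{choice}, for large $L$ the metric $\hat g_L(t_1)$ is within $\eta$ of $dz^2+\sigma$ in $C^4$ on all of $[-3L,3L]\times S$. Lemma \ref{cmc} gives spheres $\Sigma_z$ for $|z|\le2L$. For the metrics $G_a(t_1)$, the corresponding spheres are the totally geodesic slices. Since $\zeta(0)=0$ and $\zeta(\pm2)=1$, it follows from $(*)$ that
$$
|\Sigma_0|\to A_0(t_1),\qquad|\Sigma_{\pm2L}|\to A_\e(t_1).
$$
By \eqref{choice}, for large $L$ the minimum of $|\Sigma_z|$ on $[-2L,2L]$ is attained in the interior. Lemma \ref{cmc} now gives (b).

\emph{Proof of {\rm(c)}.} By Proposition \ref{lifetime}, there is $\delta\in(0,\frac12]$ such that $G_\e(t)$ exists on $[0,s']$, where $s'=T_0+\delta$. Suppose that the flow of $\hat g_L$ exists on $[0,s']$ for a sequence $L\to\infty$. Choose $s\in(t_1,T_0)$ so close to $T_0$ that
\begin{equation}\label{Lambda}
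\Lambda:=\frac{n-1}{4(T_0-s)}\ge\frac n\delta .
\end{equation}
Note that $s'-s\le1$, and that $G_0(s)$ has scalar curvature $2\Lambda$. By $(*)$ and Lemma \ref{local}, the flows $\hat g_L(t)$ converge to $G_0(t)$ on $[t_1,s]$ when centered at $z=0$. They converge to $G_\e(t)$ on $[t_1,s']$ when centered at $z=2L$ or at $z=-2L$.

Let $f_0(z)$ be a smooth function with $0\le f_0'\le\frac12$ and $f_0=\pm3$ for $\pm z\ge10$. Regard it as a function on $\R^n$, equal to $-3$ inside the neck and to $3$ outside it. Let $f_L$ be the bounded solution of the heat equation along $\hat g_L(t)$ with $f_L(\cdot,s)=f_0$. For large $L$, the convergence at $z=0$ shows that at time $s$ we have $|\nabla f_L|\le1$, and $R\ge\Lambda$ on $\{|f_L|\le2\}$.

We have $|f_L|\le3$. By local parabolic estimates, the functions $f_L$ centered at $z=\pm2L$ subconverge to bounded solutions of the heat equation along $G_\e(t)$, $t\in[s,s']$. These limits have constant initial values $\pm3$, so they are constant. Thus $f_L(\cdot,s')$ takes both signs for large $L$, and it has a zero. Lemma \ref{neck} gives $\Lambda\delta<\Lambda(s'-s)<n$, contradicting \eqref{Lambda}. Hence the lifetime of $\hat g_L$ is at most $T_0+\delta$ for all large $L$.
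\end{proof}

\begin{coro}\label{conjecture}
There is a scalar flat AF metric $g$ on $\R^3$ and a time $t_1>0$ such that
$$
\sup_\Sigma\cC_{g(0)}(\Sigma)<16\pi=\max_\Sigma\cC_{g(t_1)}(\Sigma),
$$
where $\Sigma$ ranges over embedded spheres. Moreover, the flow of $g$ becomes singular in finite time. In particular, the conjecture of Samuel and Roy Chowdhury is false.
\end{coro}

\begin{proof}
Take the scalar flat metric of Theorem \ref{main}. The strict inequality is Lemma \ref{gap}, and the equality follows from (b).
\end{proof}

\begin{rema}
By \cite{OW}, the flow of $g_{0,L}$ exists for all time and never contains a minimal hypersphere. So Proposition \ref{data}{\rm(iii)} and Theorem \ref{main} give, for every $k$, pairs of metrics without horizons that are arbitrarily close in $C^k$, one rotationally symmetric with an immortal flow and the other with a singular flow. The curvature bounds are uniform, and the singular examples are invariant under $O(n-1)$.
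\end{rema}

\section{Hawking mass and long time existence}

In this section $(M,g)$ is an AF three manifold with $R\ge0$. Following \cite{HI}, a precompact set $E$ of finite perimeter is a \emph{minimizing hull} if $|\p E|\le|\p F|$ for every precompact $F\supset E$. When $\p E$ is $C^{1,1}$, its Hawking mass is
$$
m_H(\p E)=\sqrt{\frac{|\p E|}{16\pi}}\left(1-\frac1{16\pi}\int_{\p E}H^2\right).
$$

\begin{theo}\label{positive}
Suppose there is $\theta>2/e$ such that
\begin{equation}\label{hawking}
m_H(\p E)\le(1-\theta)\sqrt{\frac{|\p E|}{16\pi}}
\end{equation}
for every nonempty minimizing hull $E$ with $C^{1,1}$ boundary. Then the Ricci flow of $g$ exists for all time and converges to Euclidean space.
\end{theo}

We first turn \eqref{hawking} into an isoperimetric inequality. The argument is that of Kleiner \cite{K}. To apply it using minimizing hulls only, we minimize area under a lower bound for the volume, as in Shi and Tam's proof that an isoperimetric region is a minimizing hull unless there is a horizon \cite{ST2}.

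\begin{lemm}\label{iso}
If \eqref{hawking} holds for all such $E$ with some $\theta>0$, then $|\p F|^3\ge36\pi\theta|F|^2$ for every precompact set $F$ of finite perimeter.
\end{lemm}

\begin{proof}
Let $B\supset F$ be the region bounded by a coordinate sphere so large that all coordinate spheres from $\p B$ outward have positive mean curvature. For $0<v<|B|$, let
$$
I(v)=\min\{|\p E|:\ E\subset B,\ |E|\ge v\},
$$
and let $E$ be a minimizer. If $E'\supset E$ is precompact, then $|\p E'|\ge|\p(E'\cap B)|\ge|\p E|$. So $E$ is a minimizing hull. Also $E\ne B$, since a slightly smaller coordinate sphere has less area than $\p B$.

The set $E$ is isoperimetric in $B$ for its own volume. By the regularity theory for this obstacle problem \cite{K,SZ}, $\p E$ is $C^{1,1}$, the nonempty set $\p E\setminus\p B$ is smooth with constant mean curvature $H_v$, and $H\le H_v$ almost everywhere on $\p E$. Since $E$ is a minimizing hull, $H\ge0$. Thus \eqref{hawking} gives
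$$
16\pi\theta\le\int_{\p E}H^2\le H_v^2I(v).
$$
In particular $H_v>0$. Pushing $\p E\setminus\p B$ inward shows that $|E|=v$, and that $I(v-\delta)\le I(v)-H_v\delta+O(\delta^2)$ for small $\delta>0$. Hence $I'\ge(16\pi\theta/I)^{1/2}$ wherever $I$ is differentiable. As $I$ is nondecreasing, integration gives $I(v)^{3/2}\ge6\sqrt{\pi\theta}\,v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}]
For $\tau>0$ and a compactly supported Lipschitz function $w\ge0$ with $\int w^2=1$, Perelman's entropy \cite{P} is
$$
\cW(g,w,\tau)=\int\Big[\tau\big(4|\nabla w|^2+Rw^2\big)-w^2\log w^2\Big]-\frac32\log(4\pi\tau)-3 .
$$
Let $\nu(g)$ be its infimum over $w$ and $\tau$. It is scale invariant, and it is nondecreasing along the flow of an AF metric \cite{Li,C}.

As in \cite[\S10]{P}, we estimate $\nu(g)$ by symmetrization. Let $w^*$ be the radial nonincreasing function on $\R^3$ with $\theta|\{w^*>c\}|=|\{w>c\}|$ for all $c>0$, and let $\bar w=\sqrt\theta\,w^*$. Lemma \ref{iso} and the coarea formula give $\int|\nabla\bar w|^2\le\int|\nabla w|^2$. Moreover,
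$$
\int\bar w^2=1,\qquad\int\bar w^2\log\bar w^2=\int w^2\log w^2+\log\theta .
$$
Since $R\ge0$, the Euclidean logarithmic Sobolev inequality gives $\cW(g,w,\tau)\ge\log\theta$. Therefore $\nu(g(t))\ge\log\theta$ as long as the flow exists.

Suppose the lifetime is finite, and rescale at points and times where the curvature is nearly maximal. By noncollapsing and the Hamilton--Ivey estimate, a subsequence converges to an orientable $\kappa$-solution. It is noncompact because $M$ is. Such a solution contains regions which, after rescaling, converge to the round cylinder; see \cite[\S11]{P} and \cite{KL}. Compactly supported test functions can be transplanted along these convergences. So the round cylinder would have $\nu\ge\log\theta$.

On the other hand, on the cylinder of radius $\sqrt2$ take $\tau=1$ and
$$
w^2=(8\pi)^{-1}(4\pi)^{-1/2}e^{-z^2/4}.
$$
A direct computation gives $\cW=\log(2/e)$. Cutting $w$ off shows that $\nu\le\log(2/e)<\log\theta$, a contradiction. Hence the flow exists for all time, and it converges to Euclidean space by Li's theorem \cite{Li}.
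\end{proof}

\begin{rema}
By Lemma \ref{gap}, the three dimensional examples of Theorem \ref{main} satisfy \eqref{hawking} for some $\theta>0$. So the best constant that can replace $2/e$ in Theorem \ref{positive} is positive. We do not know its value.
\end{rema}

\end{document}
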